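\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}

\begin{document}
\title{The missing log for triangle counts by first moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Erd\H{o}s--R\'enyi random graph, upper tail, triangles, deletion method}

\begin{abstract}
This note gives a short, self-contained proof of the upper tail bound of
Chatterjee and of DeMarco and Kahn for the number of triangles in a random
graph, including the logarithmic factor in the exponent. The proof deletes a
maximal family of edge-disjoint complete bipartite graphs and then makes three
first moment estimates.
\end{abstract}

\maketitle

\section{Introduction}
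Let $T$ count the triangles of the random graph $G(n,p)$, in which the pairs
from a set of $n\ge 3$ vertices are joined independently with probability $p$.
The upper tail problem asks for the size of
\[
\pp(T\ge (1+\ep)\ee(T))
\]
when $\ep>0$ is fixed. Its early history is surveyed in \cite{JR02}. Kim and
Vu \cite{kimvu04} and Janson, Oleszkiewicz and Ruci\'nski \cite{JOR04} bounded
this probability by $e^{-c(\ep)n^2p^2}$. On the other hand, a clique whose order
is a suitable multiple of $np$ already supplies the required triangles, and this
gives a lower bound with an exponent of order $n^2p^2\log(1/p)$.

Chatterjee \cite{chatterjee12} showed that the logarithm belongs in the upper
bound too. He proved that, for suitable positive constants,
\begin{equation}\label{target}
\pp(T\ge (1+\ep)\ee(T))\le e^{-C_3(\ep)n^2p^2\log(1/p)}
\end{equation}
whenever $C_1(\ep)n^{-1}\log n\le p\le C_2(\ep)$. His proof sorts the triangles
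into five classes and rests on a concentration inequality for dependent sums.
Independently, DeMarco and Kahn \cite{demarcokahn12} found a shorter proof that
covers all $p\ge 1/n$. They pass to a tripartite model and apply Chernoff-type
bounds to degrees and codegrees on dyadic scales. A third proof is due to Harel,
Mousset and Samotij \cite[Section 2]{HMS22}. They use a high moment estimate to
find a subgraph that raises the conditional expectation of $T$, prune it to a
`core', and count the possible cores.

The purpose of this note is to give a simpler proof of the result, in the
stronger form obtained by DeMarco and Kahn.

\begin{thm}\label{theorem}
For every $\ep>0$ there is $c(\ep)>0$ such that for all $n\ge 3$ and
$1/n\le p<1$,
\[
\pp(T\ge (1+\ep)\ee(T))\le
\exp\bigl(-c(\ep)\min\{n^2p^2\log(1/p),\ n^3p^3\}\bigr).
\]
\end{thm}

If $p\ge n^{-1}\log n$, then $\log(1/p)\le \log n\le np$, so the minimum equals
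its first term. Thus Theorem \ref{theorem} contains \eqref{target}, with
$C_1(\ep)=1$ and any $C_2(\ep)<1$.

The proof removes from the graph a maximal family of edge-disjoint copies of
$K_{2,a}$, for one well-chosen value of $a$. What remains has small codegrees,
and so is unlikely to have too many triangles. Copies of $K_{2,a}$ are rare, so
few edges are removed. Finally, the graph has no dense subgraph, so the removal
destroys few triangles. Each of these three statements is a first moment
estimate, and no result from the literature is needed. In particular, the proof
uses no concentration inequality, no conditioning, no classification of vertices
by degree, and no extremal bound on triangle counts.

Several ingredients come from earlier work. The use of edge deletion to control
an upper tail goes back to R\"odl and Ruci\'nski \cite{RR95} and was developed
in \cite{JR04}. The closest argument is that of \v{S}ileikis and Warnke
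\cite{SW20} for counts of stars, which builds on Warnke's sparsification method
\cite{warnke17, warnke20}. They lower the maximum degree in dyadic rounds, using
maximal families of edge-disjoint stars. Our Proposition \ref{rtail} is the
analogue for $K_{2,a}$ of their estimate for such families, and Proposition
\ref{t0tail} is a weak special case of an inequality in \cite{warnke17}. A
codegree threshold of order $np/\log(1/p)$ appears in both \cite{chatterjee12}
and \cite{demarcokahn12}. What appears to be new is the deletion of copies of
$K_{2,a}$ in a single round, combined with Lemma \ref{split} below. That lemma
treats cliques and vertices of high degree, the two usual obstacles, at once.

Much more is now known about the constant in the exponent. Its asymptotic value
was found by Chatterjee and Dembo \cite{CD16} and Lubetzky and Zhao \cite{LZ17}
when $p\to0$ slowly enough, and in \cite{HMS22} for
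$n^{-1}\log n\ll p\ll 1$. The present argument does not recover this constant.

\section{Notation and terminology}
Throughout, $n\ge 3$, $1/n\le p<1$ and $G=G(n,p)$. Put
\[
\mu:=\ee(T)=\binom n3p^3,\qquad L:=\log(1/p),\qquad
a:=\lceil 4np/L\rceil+4.
\]
A `copy' of a graph is a subgraph isomorphic to it, not necessarily induced. For
a set $S$ of vertices, $e(S)$ is the number of edges of $G$ inside $S$. We will
use the standard bound $\binom{x}{m}\le (ex/m)^m$ without comment.

Choose, by any fixed rule, a maximal family of pairwise edge-disjoint copies of
the complete bipartite graph $K_{2,a}$ in $G$. Let $R$ be the set of their
edges, and let $H$ be the graph obtained from $G$ by deleting $R$. By maximality
$H$ contains no copy of $K_{2,a}$. In other words,
\begin{equation}\label{codeg}
\text{any two vertices have fewer than $a$ common neighbors in $H$.}
\end{equation}
Define
\[
T_0:=\#\text{triangles in $H$},\qquad
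D:=\max_{S\ne\emptyset}\frac{e(S)}{|S|}.
\]

\begin{lmm}\label{split}
In every realization of $G$, we have $T\le T_0+(a+2D)|R|$.
\end{lmm}
\begin{proof}
Exactly $T_0$ triangles have no edge in $R$. If $uv$ is the only edge of a
triangle that lies in $R$, then the third vertex is a common neighbor of $u$ and
$v$ in $H$. By \eqref{codeg} there are at most $a|R|$ such triangles. Any other
triangle has two edges $vx,vy\in R$, and its third edge $xy$ lies inside the set
$S_v:=\{w: vw\in R\}$. The number of these triangles is therefore at most
\[
\sum_v e(S_v)\le D\sum_v|S_v|=2D|R|.\qedhere
\]
\end{proof}

It remains to bound the upper tails of $T_0$, $|R|$ and $D$.

\section{First moment inequality}
The first two of these bounds come from the following classical observation
about disjoint families (compare \cite{erdostetali90, JR02}). For a graph $J$
and an integer $k\ge1$, let $N_k(J)$ be the number of ordered $k$-tuples of
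pairwise edge-disjoint copies of $J$ in $G$.

\begin{lmm}\label{disjoint}
If $\lambda$ is the expected number of copies of $J$ in $G$, then
$\pp(N_k(J)\ge t)\le \lambda^k/t$ for all $t>0$.
\end{lmm}
\begin{proof}
Suppose that $J$ has $j$ edges and that $K_n$ contains $m$ copies of $J$, so
that $\lambda=mp^j$. There are at most $m^k$ possible tuples, and each is
present in $G$ with probability $p^{jk}$. Hence $\ee(N_k(J))\le\lambda^k$, and
Markov's inequality applies.
\end{proof}

\section{Tail bound for $T_0$}
Small codegrees force the triangles of $H$ to overlap very little, which leads
to the following estimate.

\begin{prop}\label{t0tail}
For every $\delta>0$,
\[
\pp(T_0\ge (1+2\delta)\mu)\le (1+\delta)^{-\delta\mu/(3a)}.
\]
\end{prop}
\begin{proof}
Let $k:=\lceil \delta\mu/(3a)\rceil$ and suppose that $T_0\ge(1+2\delta)\mu$.
Pick $k$ edge-disjoint triangles of $H$, one after another. By \eqref{codeg},
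each triangle picked rules out at most $3a$ triangles of $H$, itself included.
So at every step there are at least
\[
(1+2\delta)\mu-3a(k-1)\ge(1+\delta)\mu
\]
choices. Thus $N_k(K_3)\ge (1+\delta)^k\mu^k$. By Lemma \ref{disjoint}, this has
probability at most $(1+\delta)^{-k}$.
\end{proof}

\section{Tail bound for $|R|$}
The value of $a$ was chosen so that each deleted edge costs a fixed power
of~$p$.

\begin{prop}\label{rtail}
For every $r>0$, we have $\pp(|R|\ge r)\le p^{r/8}$.
\end{prop}
\begin{proof}
The definition of $a$ gives $aL\ge 4(np+L)$. Using this together with the
inequalities $ex\le e^x$ and $\log x\le x$, we get
\[
\frac{enp^2}{a}\le p\,\frac{eL}{4}\le pe^{L/4}=p^{3/4},
\qquad
\log n=\log(np)+L\le \frac{aL}{4}.
\]
The second bound says that $n^2\le p^{-a/2}$. So the expected number $\lambda$
of copies of $K_{2,a}$ in $G$ satisfies
\[
\lambda\le n^2\binom na p^{2a}\le n^2\Bigl(\frac{enp^2}{a}\Bigr)^a\le p^{a/4}.
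\]
Each copy has $2a$ edges. Hence $|R|\ge r$ implies $N_k(K_{2,a})\ge1$ for
$k:=\lceil r/(2a)\rceil$. By Lemma \ref{disjoint}, this has probability at most
$p^{ak/4}\le p^{r/8}$.
\end{proof}

\section{Tail bound for $D$}
The last estimate is a routine union bound over sets of vertices.

\begin{prop}\label{dtail}
We have $\pp(D>4np)\le p^{2n^2p^2}$.
\end{prop}
\begin{proof}
Write $d:=np\ge1$. A set of $s$ vertices can span more than $4ds$ edges only if
$s\ge d$. Fix such an $s\le n$ and let $m:=\lceil 4ds\rceil$. The probability
that some set of size $s$ spans at least $m$ edges is at most
\[
\binom ns\binom{\binom s2}{m}p^m
\le\Bigl(\frac{en}{s}\Bigr)^s\Bigl(\frac{es}{8n}\Bigr)^{m}
\le\Bigl(\frac{s}{en}\Bigr)^{3ds}
\le\Bigl(\frac pe\Bigr)^{3d^2}.
\]
The second inequality uses $e^2<8$ and $m-s\ge 3ds$. The third uses $s\ge d$ and
the fact that $x\mapsto (x/(en))^x$ is decreasing on $(0,n]$. To finish, sum
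over $s$. The number of terms is at most $n=d/p\le(e/p)^{d^2}$, so the total is
at most $(p/e)^{2d^2}$.
\end{proof}

\section{Proof of Theorem \ref{theorem}}
Let $P:=\pp(T\ge(1+\ep)\mu)$ and $M:=\min\{n^2p^2L,\,n^3p^3\}$. Since
$T\le\binom n3$, we have $P=0$ unless $(1+\ep)p^3\le1$. So we may assume that
$L\ge\frac13\log(1+\ep)$. Put
\[
\delta:=\frac{\ep}{3},\qquad r:=\frac{\delta\mu}{a+8np}.
\]
If $T_0<(1+2\delta)\mu$, $|R|<r$ and $D\le 4np$, then Lemma \ref{split} gives
$T<(1+\ep)\mu$. Therefore, by Propositions \ref{t0tail}, \ref{rtail} and
\ref{dtail},
\begin{equation}\label{three}
P\le(1+\delta)^{-\delta\mu/(3a)}+e^{-rL/8}+e^{-2n^2p^2L}.
\end{equation}
Now $\mu\ge n^3p^3/27$ and $a\le 4np/L+5$. The latter shows both that
$a\le 9n^3p^3/M$ and that $a+8np\le(4/L+13)np$. Consequently
\[
\frac{\mu}{a}\ge\frac{M}{243},\qquad
rL\ge\frac{\delta\, n^2p^2L}{27(4/L+13)}.
\]
In view of the lower bound on $L$, \eqref{three} gives $P\le 3e^{-c_1M}$, where
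$c_1>0$ depends only on $\ep$.

As in \cite{SW20}, the factor $3$ can be removed with Markov's inequality, which
gives $P\le 1/(1+\ep)$. Fix a positive integer $j=j(\ep)$ with $(1+\ep)^j\ge3$.
Then
\[
P^{j+1}\le(1+\ep)^{-j}\cdot 3e^{-c_1M}\le e^{-c_1M},
\]
and the theorem follows with $c(\ep)=c_1/(j+1)$. \qed

\begin{thebibliography}{99}

\bibitem{chatterjee12}
S.~Chatterjee. The missing log in large deviations for triangle counts.
\emph{Random Structures Algorithms} \textbf{40} (2012), 437--451.

\bibitem{CD16}
S.~Chatterjee and A.~Dembo. Nonlinear large deviations.
\emph{Adv. Math.} \textbf{299} (2016), 396--450.

\bibitem{demarcokahn12}
B.~DeMarco and J.~Kahn. Upper tails for triangles.
\emph{Random Structures Algorithms} \textbf{40} (2012), 452--459.

\bibitem{erdostetali90}
P.~Erd\H{o}s and P.~Tetali. Representations of integers as the sum of $k$ terms.
\emph{Random Structures Algorithms} \textbf{1} (1990), 245--261.

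\bibitem{HMS22}
M.~Harel, F.~Mousset and W.~Samotij. Upper tails via high moments and entropic
stability. \emph{Duke Math. J.} \textbf{171} (2022), 2089--2192.

\bibitem{JOR04}
S.~Janson, K.~Oleszkiewicz and A.~Ruci\'nski. Upper tails for subgraph counts in
random graphs. \emph{Israel J. Math.} \textbf{142} (2004), 61--92.

\bibitem{JR02}
S.~Janson and A.~Ruci\'nski. The infamous upper tail.
\emph{Random Structures Algorithms} \textbf{20} (2002), 317--342.

\bibitem{JR04}
S.~Janson and A.~Ruci\'nski. The deletion method for upper tail estimates.
\emph{Combinatorica} \textbf{24} (2004), 615--640.

\bibitem{kimvu04}
J.~H.~Kim and V.~H.~Vu. Divide and conquer martingales and the number of
triangles in a random graph. \emph{Random Structures Algorithms} \textbf{24}
(2004), 166--174.

\bibitem{LZ17}
E.~Lubetzky and Y.~Zhao. On the variational problem for upper tails in sparse
random graphs. \emph{Random Structures Algorithms} \textbf{50} (2017), 420--436.

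\bibitem{RR95}
V.~R\"odl and A.~Ruci\'nski. Threshold functions for Ramsey properties.
\emph{J. Amer. Math. Soc.} \textbf{8} (1995), 917--942.

\bibitem{SW20}
M.~\v{S}ileikis and L.~Warnke. Upper tail bounds for stars.
\emph{Electron. J. Combin.} \textbf{27} (2020). arXiv:1901.10637.

\bibitem{warnke17}
L.~Warnke. Upper tails for arithmetic progressions in random subsets.
\emph{Israel J. Math.} \textbf{221} (2017), 317--365.

\bibitem{warnke20}
L.~Warnke. On the missing log in upper tail estimates.
\emph{J. Combin. Theory Ser. B} \textbf{140} (2020), 98--146.

\end{thebibliography}
\end{document}
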